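\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of least singular value universality and singular vector delocalization for non-symmetric L\'evy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an $N\times N$ matrix with i.i.d.\ symmetric $a$-stable entries, possibly perturbed by variables of finite variance, and divided by $N^{1/a}$. For $a\in(0,2)$ outside a countable set, Louvaris proved that the rescaled least singular value of $D$ converges at a polynomial rate to the same law as for Gaussian matrices, and that the singular vectors at small energy are completely delocalized. We give a short proof of both statements, which works for every $a\in(0,2)$. It needs no fixed point equation in a function space, no isotropic local law and no relaxation theorem for Dyson Brownian motion. The outside inputs are standard concentration inequalities and the law of the least singular value of a Gaussian matrix.
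\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Edelman \cite{Ed} found the limiting law of the least singular value of a square Gaussian matrix. Tao and Vu \cite{TV} showed that this law appears, with a polynomial rate, for all normalized i.i.d.\ entries with enough moments. Che and Lopatto \cite{CL} reached sparse matrices by analyzing the singular value version of Dyson Brownian motion.

When the entries are $a$-stable, even the global spectrum changes. It was determined by Ben Arous and Guionnet \cite{BAG} for symmetric matrices, and in \cite{BDG,BCC} for singular values. Bordenave and Guionnet \cite{BG1,BG2} proved local laws at intermediate scales and partial delocalization. Aggarwal, Lopatto and Yau \cite{ALY} obtained complete delocalization and GOE statistics, and the transition to localization for $a<1$ is studied in \cite{ABL}. Building on \cite{BG2,ALY,CL}, Louvaris \cite{Lou} proved universality of the least singular value, and delocalization of the singular vectors at small energy, for the non-symmetric model. His theorem excludes a countable set of exponents $a$, which comes from inverting an operator on a Banach space in \cite{BG2}. We know of no other proof of it.

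Here we prove that theorem again, for all $a$. We keep the three step outline of \cite{ALY,Lou}, and replace each of its long components by a short argument.
\begin{enumerate}
\item The functional fixed point equation of \cite{BG2} and its stability theory are replaced by a scalar equation and one use of the Cauchy--Schwarz inequality, see \eqref{eq:CS}. This removes the exceptional set.
\item The isotropic local law, and the induction on scales that transfers it to non-Gaussian matrices, are replaced by one stopping time argument (Proposition \ref{prop:flow}).
\item The short time universality theorem of \cite{CL} is replaced by a Schur complement computation for a matrix with a Gaussian border (Lemma \ref{lem:border}).
\item The conditional Green function comparison and the smoothing of the counting function are replaced by a fourth derivative bound for a Schatten norm (Proposition \ref{prop:compare}).
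\end{enumerate}

Several ingredients are borrowed. The separation of large and small entries, and the admissible range for the cutoff, are from \cite{ALY}. We cut the L\'evy measure instead of the entries, so that the two parts are independent. The scalar equation is that of \cite{BAG}, and its Poisson interpretation appears in \cite{BCC}. Lemma \ref{lem:conc} and the Gaussian linearization in Lemma \ref{lem:quad}(i) follow \cite{BG1,ALY}. Weights similar to the one in \eqref{eq:CS} are familiar from the Anderson model on trees \cite{FHS}. The method of characteristics goes back to Pastur \cite{Pa}, and we use it in the manner of von Soosten and Warzel \cite{SW} and Huang and Landon \cite{HL}. Henheik and Knowles \cite{HK} have run characteristics along a jump process for Erd\H{o}s--R\'enyi graphs, also in order to avoid a comparison step. Reducing the least singular value to that of a small projected block is the idea of \cite{TV}, and the last step is a four moment comparison in the spirit of \cite{TV4}. For a Gaussian matrix with an arbitrary deterministic shift, the expected least singular value was recently determined up to constant factors in \cite{HSW}; here we need its asymptotic law.

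\subsection{Main results}
\begin{defn}\label{def:D}
Fix $a\in(0,2)$. Let $Z$ be the symmetric stable variable with
\[
\E e^{iuZ}=e^{-\sigma^a|u|^a},\qquad \sigma^a=\frac{\pi}{2\sin(\pi a/2)\Gamma(a)},
\]
and let $J$ be a symmetric variable of finite variance, independent of $Z$. We denote by $D=D_N$ the $N\times N$ matrix whose entries are independent copies of $N^{-1/a}(Z+J)$.
\end{defn}

The singular values of a matrix $M$ are written $s_1(M)\le s_2(M)\le\cdots$. Let $\rho_a$ be the limiting density of the numbers $\pm s_j(D)$, see \cite{BDG,BCC}, and let $\rho_{\rm sc}$ be the semicircle density, so that $\rho_{\rm sc}(0)=1/\pi$. Put
\begin{equation}\label{eq:xi}
\xi=\Gamma\Big(1+\frac2a\Big)\left(\frac{\Gamma(1+a/2)}{\Gamma(1-a/2)}\right)^{1/a},
\qquad \Psi(r)=1-e^{-r^2/2-r}.
\end{equation}

\begin{thm}\label{thm:main}
For every $a\in(0,2)$ we have $\xi=\rho_a(0)/\rho_{\rm sc}(0)$, and there is $c=c(a)>0$ with the following properties.
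\begin{enumerate}
\item For some constant $C$,
\[
\sup_{r\ge0}\big|\P\big(N\xi s_1(D)\le r\big)-\Psi(r)\big|\le CN^{-c}.
\]
\item Let $\mathcal B_N$ be the set of unit eigenvectors of $D^TD$ or $DD^T$ with eigenvalue at most $c$. For all $\delta,L>0$ there is a constant $C_{\delta,L}$ such that
\[
\P\Big(\sup_{u\in\mathcal B_N}\|u\|_\infty>N^{\delta-1/2}\Big)\le C_{\delta,L}N^{-L}.
\]
\end{enumerate}
\end{thm}

The proof is completed in Subsection \ref{sec:end}.

\begin{rem}
This is Theorem 1.2 of \cite{Lou}, with an empty exceptional set, as conjectured there, and with an error that is uniform in $r$. In \cite{Lou} the constant $\xi$ is defined as $\rho_a(0)/\rho_{\rm sc}(0)$. The closed form for $\rho_a(0)$ quoted there has the ratio of Gamma functions inverted; the fixed point equations stated next to it give \eqref{eq:xi}.
\end{rem}

\section{Preliminaries and sketch of the proof}

\subsection{Preliminaries}
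Throughout, $N$ is large and the law of $J$ is fixed. Positive constants $c,C$ may change from line to line. They may depend on $a$ and on other fixed parameters, and $C$ may depend on $\E J^2$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O_L(N^{-L})$ for every $L$, uniformly in all parameters that are not fixed. For matrices, $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{(p)}$ are the operator, Hilbert--Schmidt and Schatten $p$-norms, and $\|\cdot\|_{\max}$ is the largest modulus of an entry. Complex powers use the principal branch.

The L\'evy measure of $N^{-1/a}Z$ is $N^{-1}\Pi$, where $\Pi(dx)=\frac a2|x|^{-1-a}dx$. Set
\[
\beta=\frac a2,\qquad \nu=\frac{2}{8-3a},\qquad \kappa=\frac{a\nu}{4},\qquad \ell=N^{-\nu},\qquad t=\int_{|x|\le \ell}x^2\,\Pi(dx).
\]
Then
\begin{equation}\label{eq:param}
0<\kappa<\tfrac12,\qquad \ell\le N^{-1/4},\qquad t=\tfrac{a}{2-a}N^{\kappa-1/2},\qquad Nt\ell^2=\tfrac{a}{2-a}N^{-2\kappa}.
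\end{equation}

\begin{defn}\label{def:XA}
Let $X$ be the $N\times N$ matrix with i.i.d.\ entries, each the sum of $N^{-1/a}J$ and an independent compound Poisson variable with L\'evy measure $N^{-1}\mathbf 1_{|x|>\ell}\Pi(dx)$.

For a symmetric probability measure $\mu$ on an interval $[-b,b]$, let $A_\mu(s)$, $s\ge0$, be an $N\times N$ matrix process, independent of $X$, whose entries are independent L\'evy processes started at $0$ with generator
\[
\mathcal L_\mu f(y)=\frac1N\int\frac{f(y+x)+f(y-x)-2f(y)}{2x^2}\,\mu(dx).
\]
At $x=0$ the integrand means $f''(y)/2$. For $\gamma\in[0,1]$ we write $A^\gamma=A_{\mu_\gamma}$, where
\[
\mu_\gamma=(1-\gamma)\delta_0+\gamma\, t^{-1}x^2\mathbf 1_{|x|\le\ell}\,\Pi(dx).
\]
\end{defn}

Let $W$ be independent of $X$, with i.i.d.\ centered Gaussian entries of variance $1/N$. By the L\'evy--Khintchine formula,
\begin{equation}\label{eq:ends}
X+A^1(t)\overset{d}{=}D,\qquad X+A^0(t)\overset{d}{=}X+\sqrt t\,W.
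\end{equation}
By Taylor's formula,
\begin{equation}\label{eq:taylor}
\Big|\mathcal L_\mu f(y)-\frac{f''(y)}{2N}\Big|\le\frac{b^2}{N}\sup_{|x|\le b}|f^{(4)}(y+x)|.
\end{equation}

\begin{defn}
For a real $N\times N$ matrix $M$ and $z=E+i\eta$ with $\eta>0$, put
\[
H_M=\begin{pmatrix}0&M^T\\ M&0\end{pmatrix},\qquad G_M(z)=(H_M-z)^{-1},\qquad m_M(z)=\frac1{2N}\tr G_M(z).
\]
We write $\partial_{ij}$ for the derivative with respect to $M_{ij}$.
\end{defn}

The matrix $G=G_M(z)$ is symmetric, $\|G\|\le1/\eta$, and the Ward identity $|Ge_i|^2=\Im G_{ii}/\eta$ holds. Since $M$ is square, each of the two diagonal blocks of $G$ has trace $Nm_M(z)$. Also $G$ is $N^2$-Lipschitz in $z$ for $\eta\ge1/N$. So the bounds that we prove w.o.p.\ at each $z$ hold simultaneously for all $z$ in the relevant domain, by a union bound over a fine grid. We use this without further comment.

\begin{lem}\label{lem:res}
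\textup{(i)} If $\|G_M(z)\|_{\max}\le K$, then for $1\le d\le4$
\[
\|\partial_{ij}^dG_M(z)\|_{\max}\le CK^{d+1},\qquad \|\partial_{ij}^dG_M(z)\|_{(1)}\le CK^d/\eta .
\]
These bounds persist if $M_{ij}$ is changed by at most $1/(4K)$.

\textup{(ii)} If $0<\eta\le\eta'$, then
\[
\|G(E+i\eta)\|_{\max}\le\|G(E+i\eta')\|_{\max}+\int_\eta^{\eta'}\max_j\Im G_{jj}(E+iy)\,\frac{dy}{y}\le\frac{\eta'}{\eta}\|G(E+i\eta')\|_{\max}.
\]
\end{lem}

\begin{proof}
(i) The matrix $\Delta_{ij}=\partial_{ij}H_M$ has two entries equal to $1$ and the others zero, and $\partial_{ij}^dG=(-1)^dd!\,(G\Delta_{ij})^dG$. The product is a sum of $2^d$ matrices $(Ge_p)(Ge_q)^T$, each multiplied by $d-1$ entries of $G$. Such a matrix has entries at most $K^2$ and, by Ward, trace norm at most $K/\eta$. After $M_{ij}$ is changed by $x$, the new resolvent satisfies $G'=G-xG\Delta_{ij}G'$. This gives $\|G'\|_{\max}\le2K$ when $|x|\le1/(4K)$.

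(ii) By Ward, $\|\partial_yG(E+iy)\|_{\max}=\|G^2\|_{\max}\le\max_j\Im G_{jj}/y$. The second inequality holds because $y\Im G_{jj}(E+iy)$ is nondecreasing in $y$. (Compare \cite[Lemma 2.1]{BKY}.)
\end{proof}

We use the following standard inequalities. For (C1) and (C2) see \cite{BLM} and \cite[Theorem II.13]{DS}, and for (C3) see \cite[Lemma 2.1]{vdG}.
\begin{itemize}
\item[(C1)] A real function of $N$ independent variables, which changes by at most $b$ when one of them is changed, deviates from its mean by more than $xb\sqrt N$ with probability at most $2e^{-2x^2}$.
\item[(C2)] Let $g,g'$ be independent standard Gaussian vectors. A real $1$-Lipschitz function of $g$ deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2}$. For a real symmetric $S$, each of $|g^TSg-\tr S|$ and $|g^TSg'|$ exceeds $x\|S\|_{\HS}$ with probability at most $2e^{-cx}$. A $4k\times k$ standard Gaussian matrix has least singular value below $\sqrt k/2$ with probability at most $e^{-k/8}$.
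\item[(C3)] If a real martingale $\mathcal M$ starts at $0$, has jumps at most $b$ in modulus, and has predictable quadratic variation at most $b^2$, then $\P(\sup_s|\mathcal M_s|\ge xb)\le2e^{-x^2/(2+2x)}$.
\end{itemize}
We also use Edelman's law with a rate, which is the Gaussian case of \cite[Theorem 1.3]{TV}: if $U$ is a $k\times k$ matrix of independent standard Gaussians, then
\begin{equation}\label{eq:edelman}
\sup_{r\ge0}\big|\P(\sqrt k\,s_1(U)\le r)-\Psi(r)\big|\le Ck^{-c}.
\end{equation}

\subsection{Sketch of the proof}
\begin{itemize}
\item \textbf{First step.} In Section \ref{sec:int} we control $G_X$ near $0$ at scales slightly above $N^{-1/2}$. The difficulty is to bound $\Re h$ from below, where $h=-i(G_X)_{11}$. A closed scalar equation shows that $\E h^\beta$ is near a positive constant $y_0$. Cauchy--Schwarz shows that $\E|h|^\beta$ is at most the same constant, up to a small error. Hence the argument of $h$ is small on average, which gives the lower bound.

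\item \textbf{Second step.} In Section \ref{sec:opt} we add $A^\gamma(s)$ while moving $z$ towards the real axis at a speed that makes the resolvent almost a martingale. Since $t$ is much larger than $N^{-1/2}$, this carries the first step down to the optimal scale, for every $\gamma$. The case $\gamma=1$ already gives delocalization. In Section \ref{sec:short} we treat $s_1(X+\sqrt tW)$. Up to rotations and a small error in total variation, this matrix has $k\approx N^{1/10}$ rows and columns of pure Gaussian noise. Its least singular value is then essentially a multiple of that of a $k\times k$ Gaussian matrix.

\item \textbf{Third step.} In Section \ref{sec:comp} we differentiate in $\gamma$. By \eqref{eq:taylor} only fourth derivatives contribute, and their total weight $Nt\ell^2$ is small by \eqref{eq:param}.
\end{itemize}

\section{The local law for $X$ at an intermediate scale}\label{sec:int}

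\subsection{Statement of the local law}
\begin{thm}\label{thm:int}
There are positive $c,c_0,C_0$, depending only on $a$, with $C_0c_0\le\xi/8$, such that the following holds. For every fixed $\epsilon>0$, w.o.p.,
\[
|m_X(z)-i\xi|\le C_0|z|+N^{-c},\qquad \|G_X(z)\|_{\max}\le N^\epsilon
\]
for all $z$ in $\mathcal S=\{E+i\eta:\ |E|\le c_0,\ N^{(\kappa-1)/2}\le\eta\le c_0\}$.
\end{thm}

The proof is given in Subsection \ref{sec:intproof}. In this section $|z|\le1$ and $\eta\ge N^{(\kappa-1)/2}$. The variables $h_j=-iG_X(z)_{jj}$, $1\le j\le 2N$, have positive real part. They all have the law of $h:=h_1$, because the law of $X$ is invariant under transposition and under permutations of rows and of columns.

Let $x$ be the first column of $X$, let $X'$ be $X$ with this column set to zero, and let $B$ be the lower right $N\times N$ block of $-iG_{X'}(z)$. Then $B$ is independent of $x$, and
\begin{equation}\label{eq:B}
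B=B^T,\qquad \Re B\ \text{is positive semidefinite},\qquad \|B\|\le N^{(1-\kappa)/2}.
\end{equation}
The Schur complement formula reads
\begin{equation}\label{eq:schur}
h=\frac1{-iz+Q},\qquad Q=x^TBx.
\end{equation}

\subsection{Concentration and quadratic forms}
\begin{lem}\label{lem:conc}
Let $f(h)$ be one of $h$, $|h|$, $\min(\Re h,1)$, $h^\beta$, $(\Re h)^\beta$. Then w.o.p.\ both $\frac1{2N}\sum_jf(h_j)$ and $\frac1N\sum_jf(B_{jj})$ are within $N^{-c}$ of $\E f(h)$.
\end{lem}

\begin{proof}
Changing one column of $X$ changes $G_X$ by a matrix of rank at most $2$ and norm at most $2/\eta$. So the diagonal changes by at most $4/\eta$ in total modulus. This compares the $B_{jj}$ with the $h_{N+j}$, and it allows us to apply (C1) to the columns. If $f$ is $K$-Lipschitz on the right half-plane, the error is therefore $O(KN^{-\kappa/2}\log N)$ w.o.p. For the last two functions, apply this to $f(h+\rho)$ with $\rho=N^{-\kappa/4}$, which is $\rho^{-1}$-Lipschitz and within $\rho^\beta$ of $f(h)$.
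\end{proof}

\begin{lem}\label{lem:quad}
Let $B$ be any deterministic matrix satisfying \eqref{eq:B}, let $Q=x^TBx$, and let $\lambda>0$.

\textup{(i)} If $\frac1N\sum_j\min(\Re B_{jj},1)\ge v_0$ for a fixed $v_0>0$, then
$\E e^{-\lambda\Re Q}\le C\exp\big(-c\min(\lambda,\sqrt N)^\beta\big)$.

\textup{(ii)} With $c=c(a)$,
\[
\Big|\E e^{-\lambda Q}-\exp\Big(-\Gamma(1-\beta)\lambda^\beta\frac1N\sum_jB_{jj}^\beta\Big)\Big|\le CN^{-c}(1+\lambda)\Big(1+\frac1N\sum_j|B_{jj}|\Big).
\]
\end{lem}

\begin{proof}
(i) By monotonicity we may assume $\lambda\le\sqrt N$, so that $\ell\sqrt\lambda\le1$. Let $w$ be an independent centered Gaussian vector with covariance $2\Re B$. Bounding the characteristic function of $J$ by $1$ and rescaling $\Pi$, we get
\[
\E e^{-\lambda\Re Q}=\E e^{i\sqrt\lambda\,w^Tx}\le\E\exp\Big(-\frac{\lambda^\beta}N\sum_j\int_{|s|>1}(1-\cos w_js)\,\Pi(ds)\Big)\le\E e^{-c\lambda^\beta\varphi},
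\]
where $\varphi=\frac1N\sum_j\min(w_j^2,1)$. The hypothesis gives $\E\varphi\ge cv_0$. As a function of a standard Gaussian vector, $\varphi$ has Lipschitz constant at most $C(\|B\|/N)^{1/2}\le CN^{-1/4}$. By (C2), $\varphi\ge\frac12\E\varphi$ outside an event of probability $2e^{-c\sqrt N}$. This proves (i).

(ii) Let $(\zeta_i,j_i)$ be the points of a Poisson process on $\R\times\{1,\dots,N\}$ whose intensity is the product of $\Pi$ and the uniform law. We may write
\begin{equation}\label{eq:poisson}
x=\sum_jN^{-1/a}J_je_j+\sum_{i:\,|\zeta_i|>\ell}\zeta_ie_{j_i}.
\end{equation}
Let $Q_*=\sum_i\zeta_i^2B_{j_ij_i}$, the sum running over all points. For $\Re w\ge0$ we have $\int(1-e^{-ws^2})\Pi(ds)=\Gamma(1-\beta)w^\beta$. So, by Campbell's formula, $\E e^{-\lambda Q_*}$ is exactly the exponential in the statement.

Put $R=N^{\kappa/8}$ and condition on the event that all $|\zeta_i|\le R$. This event fails with probability at most $R^{-a}$, and the conditioning just restricts $\Pi$ to $[-R,R]$. Expand $Q$ into squares and cross terms of the summands in \eqref{eq:poisson}. The sum of the squares differs from $Q_*$, in $L^1$, by at most
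\[
(t+N^{1-2/a}\E J^2)\frac1N\sum_j|B_{jj}|.
\]
The summands have independent symmetric signs. Hence the sum of the cross terms has second absolute moment at most
\[
2\Big(N^{-2/a}\E J^2+\frac1N\int_{|s|\le R}s^2\,\Pi(ds)\Big)^2\|B\|_{\HS}^2\le CR^4N^{-\kappa}=CN^{-\kappa/2}.
\]
To finish, note that $|e^{-\lambda Q}-e^{-\lambda Q_*}|\le\min(2,\lambda|Q-Q_*|)$, since $\Re Q,\Re Q_*\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}\label{sec:intproof}
Define the deterministic quantities
\[
y=\E h^\beta,\qquad u=\E(\Re h)^\beta,\qquad v(z)=\E\min(\Re h,1),\qquad y_0=\big(\Gamma(1+\beta)\Gamma(1-\beta)\big)^{-1/2}.
\]
Since $|\arg h|<\pi/2$,
\begin{equation}\label{eq:sector}
|\arg y|\le\pi\beta/2,\qquad v(z)\le u\le\frac{\Re y}{\cos(\pi\beta/2)}.
\end{equation}
The next lemma improves any fixed lower bound on $v(z)$ to one that depends only on $a$.

\begin{lem}\label{lem:boot}
There are positive $c,c_1,C_0,v_1$, depending only on $a$, with the following property. Fix $v_0>0$. If $N$ is large, $|z|\le c_1$ and $v(z)\ge v_0$, then
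\[
v(z)\ge v_1,\qquad |\E h-\xi|\le C_0|z|+N^{-c},\qquad \E|h|^p\le C_{p,v_0}\quad\text{for every }p>0.
\]
\end{lem}

\begin{proof}
\emph{Moments.} By Lemmas \ref{lem:conc} and \ref{lem:quad}(i), for every $L$,
\begin{equation}\label{eq:laptail}
\E e^{-\lambda\Re Q}\le C\exp\big(-c_{v_0}\min(\lambda,\sqrt N)^\beta\big)+O_L(N^{-L}).
\end{equation}
We have $|h|\le(\eta+\Re Q)^{-1}$ by \eqref{eq:schur}, and
\begin{equation}\label{eq:gamma}
w^{-p}=\frac1{\Gamma(p)}\int_0^\infty\lambda^{p-1}e^{-\lambda w}\,d\lambda\qquad(\Re w>0).
\end{equation}
Since $\eta^{-p}\le N^p$, these facts give $\E|h|^p\le C_{p,v_0}$.

\emph{The scalar equation.} Average Lemma \ref{lem:quad}(ii) over $B$, using Lemma \ref{lem:conc} and the bound on $\E|h|$. For some $c'=c'(a)>0$ this gives
\[
\big|\E e^{-\lambda Q}-e^{-\Gamma(1-\beta)\lambda^\beta y}\big|\le C_{v_0}(1+\lambda)N^{-c'}.
\]
The matrix $\Re B$ also satisfies \eqref{eq:B}, so the same holds with $(\Re Q,u)$ in place of $(Q,y)$. We insert these estimates in \eqref{eq:gamma} for $\lambda\le N^{c'/4}$. Larger $\lambda$ contribute negligibly, by \eqref{eq:laptail} and \eqref{eq:sector}. For $p\in\{\beta,1\}$ we obtain
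\begin{align}
\E h^p&=\frac1{\Gamma(p)}\int_0^\infty\lambda^{p-1}e^{i\lambda z-\Gamma(1-\beta)\lambda^\beta y}\,d\lambda+O(N^{-c}),\label{eq:sce}\\
\E(\eta+\Re Q)^{-\beta}&\le\frac1{\Gamma(\beta)}\int_0^\infty\lambda^{\beta-1}e^{-\Gamma(1-\beta)\lambda^\beta u}\,d\lambda+O(N^{-c})=\frac{y_0^2}{u}+O(N^{-c}).\label{eq:real}
\end{align}
Constants depending on $v_0$ have been absorbed by decreasing $c$ and taking $N$ large. In the rest of the proof all constants depend only on $a$.

Let $S$ be the positive stable variable with $\E e^{-wS}=e^{-w^\beta}$ for $\Re w\ge0$, and let $\zeta=(\Gamma(1-\beta)y)^{1/\beta}$. Then $\Re\zeta\ge0$, and \eqref{eq:sce} with $p=\beta$ says that $y=\E(-iz+\zeta S)^{-\beta}+O(N^{-c})$. If $|y|\le1$, it follows that
\[
\Re y\ge\cos(\pi\beta/2)\,\E\big(1+\Gamma(1-\beta)^{1/\beta}S\big)^{-\beta}-O(N^{-c}).
\]
If $|y|>1$, then $\Re y\ge\cos(\pi\beta/2)$. So $\Re y$ is bounded below by a positive constant, and dropping the factor $e^{i\lambda z}$ from \eqref{eq:sce} costs $O(|z|)$. With $\vartheta=|z|+N^{-c}$ we get
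\[
\E h^p=\frac{\Gamma(1+p/\beta)}{\Gamma(1+p)}\big(\Gamma(1-\beta)y\big)^{-p/\beta}+O(\vartheta).
\]
For $p=\beta$ this is $y=y_0^2/y+O(\vartheta)$. As $|y+y_0|\ge|y|$, we conclude that $y=y_0+O(\vartheta)$. The case $p=1$ then gives $\E h=\xi+O(\vartheta)$.

\emph{The lower bound.} By \eqref{eq:schur}, $|h|^2=\Re h/\Re(1/h)=\Re h/(\eta+\Re Q)$. Also $u\le C$ by \eqref{eq:sector}. So Cauchy--Schwarz and \eqref{eq:real} give
\begin{equation}\label{eq:CS}
\big(\E|h|^\beta\big)^2\le u\;\E(\eta+\Re Q)^{-\beta}\le y_0^2+O(N^{-c}).
\end{equation}
For $|\phi|\le\pi/2$ we have $1-\cos^\beta\phi\le1-\cos\phi\le\beta^{-2}(1-\cos\beta\phi)$. Take $\phi=\arg h$, multiply by $|h|^\beta$ and take expectations:
\[
\E|h|^\beta-u\le\beta^{-2}\big(\E|h|^\beta-\Re y\big)\le C\vartheta.
\]
Since $\E|h|^\beta\ge\Re y$, we obtain $u\ge y_0-C\vartheta$. Thus $u\ge y_0/2$ and $\E\Re h\le2\xi$ if $c_1$ is small. Finally, for $s\ge0$ and $0<\rho<1$,
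\[
s^\beta\le\rho^\beta+\rho^{1-\beta}s+\rho^{-1}\min(s,1).
\]
Take $s=\Re h$ and choose $\rho$ with $\rho^\beta+2\xi\rho^{1-\beta}\le y_0/4$. This gives $v(z)\ge\rho y_0/4=:v_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Choose $c_0\le\min(c_1,1)/2$ with $C_0c_0\le\xi/8$. At $z=ic_0$, \eqref{eq:schur} gives $\Re h\ge c_0(c_0+|x|^2/c_0)^{-2}$. Lemma \ref{lem:quad}(ii), applied to the identity matrix, gives $\E e^{-|x|^2}\to e^{-\Gamma(1-\beta)}$. Hence $v(ic_0)\ge v_2$ for a constant $v_2>0$.

Let $v_0=\min(v_1,v_2)/2$. By Lemma \ref{lem:boot}, the continuous function $v$ never equals $v_0$ on the connected set $\mathcal S$. Therefore $v>v_0$ on $\mathcal S$, and the lemma applies at every point of $\mathcal S$. Together with Lemma \ref{lem:conc} it gives the estimate for $m_X$. By Markov's inequality, it also gives $\max_j|h_j|\le N^{\epsilon/2}$ on $\mathcal S$ w.o.p. The first inequality of Lemma \ref{lem:res}(ii), with $\eta'=c_0$, now bounds all entries of $G_X$ by $c_0^{-1}+N^{\epsilon/2}\log N$.
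\end{proof}

\section{The perturbed matrices at the optimal scale}\label{sec:opt}

\subsection{Statement of the results}
\begin{thm}\label{thm:opt}
Fix $\epsilon\in(0,\kappa/4]$. There is $c=c(a,\epsilon)>0$ such that, for $\gamma\in[0,1]$ and $\tau\in[t/2,t]$, the matrix $M=X+A^\gamma(\tau)$ satisfies w.o.p.
\[
|m_M(z)-i\xi|\le C_0|z|+N^{-c},\qquad\|G_M(z)\|_{\max}\le N^\epsilon
\]
for all $z=E+i\eta$ with $|E|\le c_0/2$ and $N^{\epsilon-1}\le\eta\le c_0/2$.
\end{thm}

We deduce this from a statement about deterministic initial data, which is used again in Section \ref{sec:short}.

\begin{prop}\label{prop:flow}
Fix $\epsilon\in(0,1)$. Let $V$ be a deterministic real $N\times N$ matrix, let $0<\tau\le1$, and let $z=E+i\eta$ with $N^{\epsilon-1}\le\eta\le1$. Assume that
\begin{equation}\label{eq:disc}
|m_V(w)-i\xi|\le\theta\le\xi/2\quad\text{and}\quad\|G_V(w)\|_{\max}\le K\qquad\text{whenever }|w-z-i\tau\xi|\le\tau\xi/2.
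\end{equation}
Let $\mu$ be a symmetric probability measure on $[-b,b]$, where $b\ge0$ and
\begin{equation}\label{eq:small}
bK\le N^{-\epsilon},\qquad N\tau b^2K^4\le N^{-\epsilon}.
\end{equation}
Then w.o.p.\ the matrix $M=V+A_\mu(\tau)$ satisfies $|m_M(z)-i\xi|\le\theta+N^{-\epsilon/2}$ and $\|G_M(z)\|_{\max}\le2K$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:opt} from Proposition \ref{prop:flow}]
By \eqref{eq:param}, the disc in \eqref{eq:disc} lies in $\mathcal S$. By Theorem \ref{thm:int}, $V=X$ satisfies \eqref{eq:disc} w.o.p., with $K=N^{\epsilon/2}$ and $\theta=C_0(|z|+2\xi t)+N^{-c}$. Condition \eqref{eq:small} holds with $b=\ell$, again by \eqref{eq:param}. Now apply the proposition conditionally on $X$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flow}}
\emph{The characteristic.} The map $w\mapsto z+\tau m_V(w)$ sends the disc in \eqref{eq:disc} into itself. By Brouwer's theorem it has a fixed point $w$. For $0\le s\le\tau$ put
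\[
m_*=m_V(w),\quad z_s=w-sm_*,\quad\eta_s=\Im z_s,\quad G_s=G_{V+A_\mu(s)}(z_s),\quad m_s=\frac1{2N}\tr G_s.
\]
Then $z_\tau=z$, $m_0=m_*$, $\Im m_*\ge\xi/2$ and $\eta\le\eta_s\le C$. For $p>0$,
\begin{equation}\label{eq:intg}
\int_0^s\eta_r^{-1-p}\,dr\le\frac{\eta_s^{-p}}{p\Im m_*}.
\end{equation}
Let $\psi_s=(N/\eta_s)^{\epsilon/4}/(N\eta_s)$, and note that $\psi_s\le N^{-\epsilon/2}$. Let $T$ be the first time at which
\begin{equation}\label{eq:stop}
|m_s-m_*|\ge\psi_s\qquad\text{or}\qquad\|G_s\|_{\max}\ge2K,
\end{equation}
with $T=\tau$ if there is no such time. The paths are right-continuous. So it suffices to show that w.o.p.\ neither inequality in \eqref{eq:stop} holds at $s=T$.

\emph{The evolution.} Let $G^\circ$ denote $G$ with its two diagonal blocks set to zero, so that $\|G^\circ\|\le\|G\|$. The diagonal blocks of $G_s$ have equal traces, and hence $\sum_{i,j}\Delta_{ij}G_s\Delta_{ij}=Nm_s+G_s^\circ$. Also $\frac12\partial_{ij}^2G=G\Delta_{ij}G\Delta_{ij}G$ and $\partial_zG=G^2$. Thus It\^o's formula and \eqref{eq:taylor} give
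\begin{equation}\label{eq:ito}
dG_s=\Big((m_s-m_*)G_s^2+\frac1NG_sG_s^\circ G_s+\mathcal R_s\Big)ds+d\mathcal M_s ,
\end{equation}
where $\mathcal M$ is a matrix martingale started at $0$. We stop it at $T$. For $s<T$, Lemma \ref{lem:res}(i) gives
\[
\|\mathcal R_s\|_{\max}\le CNb^2K^5,\qquad|\tr\mathcal R_s|\le CNb^2K^4/\eta_s.
\]

Let $f$ be an entry of the resolvent or its normalized trace. The corresponding component of $\mathcal M$ has jumps at most $b\max_{i,j}\sup|\partial_{ij}f|$. Its predictable quadratic variation grows at rate at most
\begin{equation}\label{eq:qv}
\frac CN\sum_{i,j}\Big(|\partial_{ij}f|^2+b^2\sup|\partial_{ij}^2f|^2\Big).
\end{equation}
Here the suprema are over changes of the $(i,j)$ entry by at most $b$. Everything is evaluated at the left limit of the process, so Lemma \ref{lem:res}(i) applies up to and including time $T$.

\emph{The trace.} For $f=m$, the derivative $\partial_{ij}m$ is an entry of $-G^2/N$. For $s<T$ we have $\|G_s^2\|_{\HS}^2\le\eta_s^{-2}\|G_s\|^2_{\HS}\le CN\eta_s^{-3}$. So \eqref{eq:qv} is at most
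\[
\frac{C}{N^2\eta_s^3}+\frac{CNb^2K^4}{(N\eta_s)^2}.
\]
By \eqref{eq:intg} and \eqref{eq:small}, the quadratic variation up to time $s$ is at most $C(N\eta_s)^{-2}$. The jumps up to time $s$ are at most $CbK/(N\eta_s)$. Apply (C3) to the real and imaginary parts, up to each of the $O(\log N)$ times at which $\eta_s/\eta\in\{1,2,4,\dots\}$. This shows that w.o.p.\ $\frac1{2N}|\tr\mathcal M_s|\le(\log N)^2/(N\eta_s)$ for all $s\le\tau$.

By the Ward identity,
\[
\frac1{2N}|\tr G_s^2|\le\frac{\Im m_s}{\eta_s},\qquad\frac1{2N}|\tr G_sG_s^\circ G_s|\le\frac{\Im m_s}{\eta_s^2}.
\]
Now take the normalized trace of \eqref{eq:ito} and integrate. Using \eqref{eq:intg}, with $p=1+\epsilon/4$ for the main term, we find
\[
|m_T-m_*|\le(\Im m_*+N^{-\epsilon/2})\int_0^T\frac{\psi_s}{\eta_s}\,ds+\frac{C(\log N)^2}{N\eta_T}\le\Big(\frac1{1+\epsilon/4}+o(1)\Big)\psi_T<\psi_T.
\]

\emph{The entries.} For an entry $f$, the Ward identity bounds \eqref{eq:qv} by $CK^2/(N\eta_s^2)+CNb^2K^6$. So the total quadratic variation is at most $CK^2N^{-\epsilon}$. The jumps are at most $CbK^2\le CKN^{-\epsilon}$. By (C3), $\|\mathcal M_T\|_{\max}\le KN^{-\epsilon/2}(\log N)^2$ w.o.p. By Ward again, the drift in \eqref{eq:ito} changes each entry by at most
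\[
\int_0^T\Big(\frac{2K\psi_s}{\eta_s}+\frac{2K}{N\eta_s^2}+CNb^2K^5\Big)ds\le CKN^{-\epsilon/2}.
\]
Hence $\|G_T\|_{\max}\le(1+o(1))K<2K$. \qed

\section{The least singular value after a short time}\label{sec:short}

\begin{thm}\label{thm:short}
There is $c=c(a)>0$ such that
\[
\sup_{r\ge0}\big|\P\big(N\xi s_1(X+\sqrt tW)\le r\big)-\Psi(r)\big|\le CN^{-c}.
\]
\end{thm}

The proof, in Subsection \ref{sec:shortproof}, reduces the theorem to the following lemma.

\subsection{Matrices with a Gaussian border}
\begin{lem}\label{lem:border}
There are absolute constants $c,C,\theta_0>0$ with the following property. Let $k^{-1/3}\le\theta\le\theta_0$, $n\le k^{11}$ and $\varsigma\ge1$. Let $\Lambda$ be a deterministic invertible real $n\times n$ matrix whose singular values $\lambda_1\le\dots\le\lambda_n$ satisfy
\begin{equation}\label{eq:lin}
\Big|\sum_j\frac{\eta^2}{\lambda_j^2+\eta^2}-k\eta\Big|\le\theta k\qquad\text{for }\tfrac12\le\eta\le30.
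\end{equation}
Form the $(k+n)\times(k+n)$ matrix $M$ by bordering $\Lambda$, above and on the left, with $k$ rows and $k$ columns of independent $N(0,\varsigma^2)$ entries. Then
\[
\sup_{r\ge0}\big|\P(ks_1(M)\le r)-\Psi(r)\big|\le C\theta^c.
\]
\end{lem}

\begin{proof}
We take $\theta_0$ small, so $k$ is large. The function
\[
\lambda\mapsto\frac{15^2}{\lambda^2+15^2}-\frac13\cdot\frac{30^2}{\lambda^2+30^2}
\]
is at most $1$ and is negative for $\lambda\ge45$. Its sum over the $\lambda_j$ is $5k+O(\theta k)$. So \eqref{eq:lin} alone implies
\begin{equation}\label{eq:count}
\lambda_{4k+2}\le45.
\end{equation}
By orthogonal invariance we may assume that $\Lambda=\diag(\lambda_j)$. The last $n$ columns of $M$ form the matrix $Y=\binom{\varsigma g}{\Lambda}$, where $g$ is a $k\times n$ standard Gaussian matrix with columns $g_j$. Put
\[
R=(Y^TY)^{-1}=(\Lambda^2+\varsigma^2g^Tg)^{-1}.
\]

\emph{Step 1.} We show that, with probability $1-O(1/k)$,
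\begin{equation}\label{eq:R}
\tr R=k+O(\theta k),\qquad\|R\|_{\HS}\le C\theta k.
\end{equation}
For $I\subset\{1,\dots,n\}$ with $|I|\le2$, define the $k\times k$ matrices
\[
S_I=\Big(\varsigma^{-2}+\sum_{j\notin I}\lambda_j^{-2}g_jg_j^T\Big)^{-1},\qquad S=S_\emptyset.
\]
Let $R_I,\Lambda_I$ be the principal submatrices indexed by $I$, and let $g_I=(g_j)_{j\in I}$. The Schur complement and Woodbury formulas give
\begin{equation}\label{eq:wood}
(R_I)^{-1}=\Lambda_I^2+g_I^TS_Ig_I,\qquad \varsigma^{-2}S=1-\varsigma^2gRg^T.
\end{equation}

By \eqref{eq:count}, the sum defining $S_I$ has at least $4k$ terms with $\lambda_j\le45$. So (C2) gives $\|S_I\|\le C/k$ for all $I$, with probability $1-O(1/k)$. On this event $\|S_I\|_{\HS}\le Ck^{-1/2}$, $\tr S\le C$, and $|\tr S_I-\tr S|\le C/k$, because $S_I-S$ has rank at most $2$. Since $g_I$ is independent of $S_I$, another use of (C2) shows that, with probability $1-O(1/k)$,
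\begin{equation}\label{eq:iso}
\|g_I^TS_Ig_I-\tr S\|\le C\theta\qquad\text{whenever }|I|\in\{1,2\}.
\end{equation}

It remains to identify $\tr S$. Let $q_j=g_j^TS_{\{j\}}g_j$, so that $R_{jj}=(\lambda_j^2+q_j)^{-1}$. The trace of the second identity in \eqref{eq:wood} gives
\[
\sum_j\frac{q_j}{\lambda_j^2+q_j}=\tr(1-\Lambda^2R)=\varsigma^2\tr gRg^T=k-\varsigma^{-2}\tr S=k+O(1).
\]
The left side increases in each $q_j$. By \eqref{eq:lin}, the $q_j$ can be neither all above $(1+2\theta)^2$ nor all below $(1-2\theta)^2$. With \eqref{eq:iso} this yields $\tr S=1+O(\theta)$.

Thus $(R_I)^{-1}=\Lambda_I^2+1+O(\theta)$. Writing $d_j=(\lambda_j^2+1)^{-1}\le1$, we get
\[
R_{jl}=d_j\mathbf 1_{j=l}+O(\theta d_jd_l)\qquad\text{for all }j,l.
\]
Since $\sum_jd_j=k+O(\theta k)$ by \eqref{eq:lin}, and $\sqrt k\le\theta k$, this proves \eqref{eq:R}.

\emph{Step 2.} Condition on a $Y$ satisfying \eqref{eq:R}, and let $\Sigma$ be the diagonal matrix of its singular values. The first $k$ columns of $M$ are Gaussian and independent of $Y$. After rotations that depend only on $Y$, we have
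\[
M=\begin{pmatrix}\varsigma U&0\\ \varsigma U'&\Sigma\end{pmatrix},\qquad
M^{-1}=\begin{pmatrix}\varsigma^{-1}U^{-1}&0\\-\Sigma^{-1}U'U^{-1}&\Sigma^{-1}\end{pmatrix},
\]
where $U$ and $U'$ are independent standard Gaussian matrices of sizes $k\times k$ and $n\times k$. Let $P$ consist of the first $k$ columns of $M^{-1}$. Then
\begin{equation}\label{eq:P}
0\le\|M^{-1}\|^2-\|P\|^2\le\|R\|,\qquad P^TP=(\varsigma^{-2}+\tr R)\,U^{-T}U^{-1}+\mathcal E,
\end{equation}
where $\mathcal E=U^{-T}\big((U')^T\Sigma^{-2}U'-\tr R\big)U^{-1}$. The middle factor has a rotation invariant law, and its entries are centered with variance at most $2\|R\|_{\HS}^2$. Using the singular value decomposition of $U$, we get
\begin{equation}\label{eq:E}
\E\big[\|\mathcal E\|_{\HS}^2\,\big|\,U\big]\le2\|R\|_{\HS}^2\|U^{-1}\|_{\HS}^4.
\end{equation}

To bound $\|U^{-1}\|_{\HS}$, we test against an independent standard Gaussian vector $w\in\R^k$, as in \cite{SST}. The number $|U^{-1}e_1|^{-1}$ is the distance from the first row of $U$ to the span of the other rows, so it has the law of $|w_1|$. Concavity of $s\mapsto s^{1/4}$ and rotation invariance give
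\[
\E|w_1|^{1/2}\;\E\|U^{-1}\|_{\HS}^{1/2}\le\E|U^{-1}w|^{1/2}=\E|w|^{1/2}\,\E|w_1|^{-1/2}\le Ck^{1/4}.
\]
By Markov's inequality and \eqref{eq:E}, with probability $1-O(\theta^{1/16})$ we have both $\|U^{-1}\|_{\HS}^2\le k\theta^{-1/4}$ and $\|\mathcal E\|\le k^2\theta^{1/2}$. Then \eqref{eq:P} and \eqref{eq:R} give
\[
\big(ks_1(M)\big)^{-2}=\big(\sqrt k\,s_1(U)\big)^{-2}+O(\theta^{1/2}).
\]
The function $s\mapsto\Psi(s^{-1/2})$, extended by $1$ for $s\le0$, is Lipschitz on $\R$. So the lemma follows from \eqref{eq:edelman}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:short}}\label{sec:shortproof}
Put $k=\lfloor N^{1/10}\rfloor$, $n=N-k$, $\omega=k/(N\xi)$ and $\epsilon=\kappa/20$. In law, $X+\sqrt tW$ equals $V+\sqrt{t/2}\,W$, where $V=X+A^0(t/2)$ is independent of $W$. Condition on a $V$ for which the conclusion of Theorem \ref{thm:opt} holds.

For any $d\times d$ matrix $M$,
\begin{equation}\label{eq:imm}
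\sum_j\frac{\eta^2}{s_j(M/\omega)^2+\eta^2}=d\,\omega\eta\Im m_M(i\omega\eta).
\end{equation}
Hence $V/\omega$ satisfies \eqref{eq:lin} with $\theta=N^{-c}$, and \eqref{eq:count} gives $s_k(V)\le45\omega$. By orthogonal invariance of $W$, we may assume that $V=\diag(V_1,V_2)$ is diagonal, with its $k$ smallest singular values in $V_1$.

Two Gaussian vectors with the same covariance $s^2\,\mathrm{Id}$ are at total variation distance at most the distance between their means divided by $s$. So replacing $V_1$ by $0$ changes the law of $V+\sqrt{t/2}\,W$ by at most
\[
\frac{\|V_1\|_{\HS}}{\sqrt{t/(2N)}}\le C\Big(\frac{k^3}{Nt}\Big)^{1/2}\le CN^{-1/10}.
\]
After this replacement and division by $\omega$, the matrix has the form of Lemma \ref{lem:border}, with
\[
\Lambda=\omega^{-1}\big(V_2+\sqrt{t/2}\,W_{22}\big),\qquad\varsigma^2=\frac{t}{2N\omega^2}\ge1.
\]
Here $W_{22}$ is the lower right $n\times n$ block of $W$. The matrix $\Lambda$ is almost surely invertible and is independent of the border.

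To verify \eqref{eq:lin} for $\Lambda$, apply Proposition \ref{prop:flow} to $V_2$ in dimension $n$, with
\[
\mu=\delta_0,\qquad b=0,\qquad\tau=\frac{tn}{2N},\qquad K=\frac2{\tau\xi},\qquad z=i\omega\eta\quad(\tfrac12\le\eta\le30).
\]
On the disc in \eqref{eq:disc} we have $\Im w\ge\tau\xi/2$ and $|w|\le Ct$. Hence $\|G_{V_2}(w)\|\le K$, and
\[
|m_{V_2}(w)-i\xi|\le|m_V(w)-i\xi|+\frac{2k}{N\Im w}\le N^{-c}.
\]
Condition \eqref{eq:small} is trivial. By the proposition and \eqref{eq:imm}, $\Lambda$ satisfies \eqref{eq:lin} w.o.p.\ with $\theta=N^{-c}$, and $\theta\ge k^{-1/3}$ after decreasing $c$. Now apply Lemma \ref{lem:border} conditionally on $\Lambda$. Since $k/\omega=N\xi$, the theorem follows. \qed

\section{Universality and delocalization for the L\'evy matrix}\label{sec:comp}

\subsection{Comparison of the least singular values}
Write $M^\gamma=X+A^\gamma(t)$.

\begin{prop}\label{prop:compare}
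Let $\epsilon=\kappa/20$. For $N^{-1-\epsilon}\le\eta\le N^{-1+\epsilon}$ and $\gamma,\gamma'\in[0,1]$,
\[
\P\big(s_1(M^\gamma)\le\eta\big)\le\P\big(s_1(M^{\gamma'})\le(1+N^{-\epsilon})\eta\big)+CN^{-\kappa}.
\]
\end{prop}

\begin{proof}
Let $p=\lceil N^{2\epsilon}\rceil$ and $P=\sqrt2\,\eta\,G_M(i\eta)$. Define
\[
\Phi(M)=\|P\|_{(2p)}^{2p}=\tr(PP^*)^p=2\sum_{j=1}^N\Big(\frac{2\eta^2}{s_j(M)^2+\eta^2}\Big)^p.
\]
If $s_1(M)\le\eta$, then $\Phi\ge2$. If $s_1(M)\ge(1+N^{-\epsilon})\eta$, then $\Phi\le2N(1+N^{-\epsilon})^{-p}\le1$. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $F=\chi(\Phi)$ satisfies
\[
\mathbf 1\{s_1(M)\le\eta\}\le F(M)\le\mathbf 1\{s_1(M)\le(1+N^{-\epsilon})\eta\}.
\]
So it suffices to show that $|\frac d{d\gamma}\E F(M^\gamma)|\le CN^{-\kappa}$.

Suppose that $\|G_M(i\eta)\|_{\max}\le K$, and let $1\le d\le4$. Lemma \ref{lem:res}(i) gives $\|\partial_{ij}^dP\|_{(2p)}\le CK^d$. By the product rule, $\partial_{ij}^d\Phi$ is a sum of $(2p)^d$ traces of products of $2p$ matrices. We bound each trace by H\"older's inequality for Schatten norms. If $\Phi\le2$, the undifferentiated factors together contribute at most $2$, so $|\partial_{ij}^d\Phi|\le C(pK)^d$. If $\Phi>2$, then $F$ is locally constant. In both cases,
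\begin{equation}\label{eq:F4}
|\partial_{ij}^4F|\le C(pK)^4.
\end{equation}
This bound persists if $M_{ij}$ is changed by at most $1/(4K)$.

By Theorem \ref{thm:opt}, and Lemma \ref{lem:res}(ii) with $\eta'=N^{\epsilon-1}$, w.o.p.\ we may take $K=N^{3\epsilon}$ at $M=M^\gamma$. For this $K$ we have $\ell\le1/(4K)$. On the exceptional event we use \eqref{eq:F4} with $K=1/\eta$, which is valid for every matrix.

In law, $A^\gamma(t)$ is the sum of independent copies of $A^1(\gamma t)$ and $A^0((1-\gamma)t)$. Letting $\mathcal L^{ij}_\mu$ act on the $(i,j)$ entry, we conclude from Dynkin's formula, \eqref{eq:taylor} and \eqref{eq:param} that
\[
\Big|\frac d{d\gamma}\E F(M^\gamma)\Big|=t\,\Big|\sum_{i,j}\E\big(\mathcal L^{ij}_{\mu_1}-\mathcal L^{ij}_{\mu_0}\big)F(M^\gamma)\Big|\le CNt\ell^2N^{20\epsilon}\le CN^{-\kappa}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
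By \eqref{eq:ends}, $M^1$ has the law of $D$ and $M^0$ has the law of $X+\sqrt tW$.
\begin{itemize}
\item \emph{The constant.} Apply Theorem \ref{thm:opt} to $D$ and let $N\to\infty$ at fixed $z$. The Stieltjes transform of $\rho_a$ is then within $C_0|z|$ of $i\xi$ for all small $z$ in the upper half-plane. By Stieltjes inversion, $|\pi\rho_a(E)-\xi|\le C_0|E|$ near $0$. So $\xi=\pi\rho_a(0)=\rho_a(0)/\rho_{\rm sc}(0)$.

\item \emph{Part 1.} Let $\epsilon=\kappa/20$ and $2\xi N^{-\epsilon}\le r\le\xi N^\epsilon$. Proposition \ref{prop:compare}, used in both directions, and Theorem \ref{thm:short} give
\[
\Psi\Big(\frac r{1+N^{-\epsilon}}\Big)-CN^{-c}\le\P\big(N\xi s_1(D)\le r\big)\le\Psi\big((1+N^{-\epsilon})r\big)+CN^{-c}.
\]
Since $r\Psi'(r)$ is bounded, this proves the claim for these $r$. At the two ends of this range, $\Psi$ is within $CN^{-\epsilon}$ of $0$ and of $1$, respectively. So the remaining $r$ follow by monotonicity.

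\item \emph{Part 2.} We may assume $c\le c_0^2/4$. Let $u$ be a unit eigenvector of $D^TD$ with eigenvalue $s^2$, where $0\le s\le c_0/2$. If $s>0$, then $(u,Du/s)/\sqrt2$ is a unit eigenvector of $H_D$ with eigenvalue $s$. If $s=0$, the same is true of $(u,0)$. Fix $0<\epsilon<\min(\delta,\kappa/4)$ and put $\eta=N^{\epsilon-1}$. On the event of Theorem \ref{thm:opt}, the spectral theorem gives, for all such $u$ and all $j$,
\[
|u_j|^2\le2\eta\Im G_D(s+i\eta)_{jj}\le2N^{2\epsilon-1}\le N^{2\delta-1}.
\]
The same holds for $DD^T$, because $D^T$ has the law of $D$. \qed
\end{itemize}

\end{document}
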